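\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\ep{\varepsilon}

\begin{document}

\title{On Stam-type inequalities for the \\ Fisher information of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stam-type inequality for the Fisher information of order $p$, stated by
Lions and Toscani and left open by Bobkov, is shown to be false for every
$p \geq 3$. Moreover, no positive multiple of another mixed term can be added
to Bobkov's three-term inequality. The constant which restores the full
inequality is found up to a factor of 2, and exactly for odd $p$ under
a symmetry assumption. The inequality holds with constant 1 once the scores
are orthogonalized.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X$ be a random variable with density $f$, and let $p \geq 1$ be an integer.
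If $f$ has $p-1$ continuous derivatives and $f^{(p-1)}$ is locally absolutely
continuous, the score and the Fisher-type information of order $p$ are
$$
\rho_p(X) = \frac{f^{(p)}(X)}{f(X)}, \qquad
I^{(p)}(X) = \E\,\rho_p(X)^2 = \int_{f>0} \frac{f^{(p)}(x)^2}{f(x)}\,dx.
$$
For all other distributions $I^{(p)}(X) = \infty$. We put $\rho_0 = 1$,
$I^{(0)} = 1$ and $1/\infty = 0$. These functionals go back to Lions and Toscani
\cite{L-T}, and their general theory was developed by Bobkov \cite{B}.

The usual Fisher information $I = I^{(1)}$ satisfies Stam's inequality
(\cite{S}, \cite{Bl})
\begin{equation}
\frac{1}{I(X+Y)} \geq \frac{1}{I(X)} + \frac{1}{I(Y)}. \tag{1.1}
\end{equation}
Here and below, $X$ and $Y$ are independent. For higher orders, Theorem 1.5
in \cite{B} gives the three-term inequality
\begin{equation}
\frac{1}{I^{(p)}(X+Y)} \geq \frac{1}{I^{(p)}(X)} + \frac{1}{I^{(p)}(Y)} +
\frac{1}{I^{(k)}(X)\, I^{(p-k)}(Y)}, \quad 1 \leq k \leq p-1. \tag{1.2}
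\end{equation}
Lemma 2.3 in \cite{L-T}, in the equivalent form given in \cite{B}, asserts that
all mixed terms may be kept at once:
\begin{equation}
\frac{1}{I^{(p)}(X+Y)} \geq \sum_{k=0}^p \frac{1}{I^{(k)}(X)\, I^{(p-k)}(Y)}.
\tag{1.3}
\end{equation}
For $p=1$ and $p=2$ this is (1.1) and (1.2). For $p \geq 3$, Bobkov found a gap
in the proof. He established (1.3) when one of the summands is normal, and
suggested that it should hold in general, since it is an equality when both are
normal. To our knowledge, the question has remained open.

We show that the answer is negative for every $p \geq 3$, in a strong sense.

\vskip4mm
{\bf Theorem 1.1.} {\sl Let $p \geq 3$, let $k,l \in \{1,\dots,p-1\}$ be distinct,
and let $\theta > 0$. There exist independent random variables $X$ and $Y$ with
positive, $C^\infty$-smooth, log-concave densities and with finite information
of all orders, such that
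$$
\frac{1}{I^{(p)}(X+Y)} < \frac{1}{I^{(k)}(X)\, I^{(p-k)}(Y)} +
\frac{\theta}{I^{(l)}(X)\, I^{(p-l)}(Y)}.
$$
}

This describes all partial sums in (1.3) that give a valid inequality. With the
summation restricted to a set $A \subset \{0,\dots,p\}$, the relation (1.3) holds
for all $X$ and $Y$ if and only if $A$ contains at most one of the numbers
$1,\dots,p-1$. For $p=3$, two standard Gumbel variables already violate (1.3),
cf. Section 3.

It is then natural to ask how large the error in (1.3) can be. Denote by $c_p$ the
largest constant $c$ such that, for all independent $X$ and $Y$,
\begin{equation}
\frac{1}{I^{(p)}(X+Y)} \geq \frac{1}{I^{(p)}(X)} + \frac{1}{I^{(p)}(Y)} +
c\, \sum_{k=1}^{p-1} \frac{1}{I^{(k)}(X)\, I^{(p-k)}(Y)}. \tag{1.4}
\end{equation}
Thus (1.3) claims that $c_p \geq 1$, while averaging (1.2) over $k$ gives
$c_p \geq 1/(p-1)$. The latter bound is never optimal for $p \geq 3$, but it has
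the correct order.

\vskip4mm
{\bf Theorem 1.2.} {\sl For all $p \geq 3$,
$$
\frac{1}{p - 7/5} \leq c_p \leq \frac{2}{p-1}.
$$
In addition, $\frac{25}{34} \leq c_3 < \frac{4}{5}$.
}

\vskip4mm
We do not determine $c_p$ exactly, and we do not know whether $p\,c_p \to 2$.
Under symmetry, the factor of 2 can be removed. A random variable is called
symmetric if its distribution is symmetric about some point.

\vskip4mm
{\bf Theorem 1.3.} {\sl Let $p \geq 3$. If at least one of the random variables
$X$, $Y$, $X+Y$ is symmetric, then $(1.4)$ holds with $c = 1/\lfloor p/2 \rfloor$.
No constant larger than $2/(p-1)$ is possible, even for symmetric identically
distributed summands.
}

\vskip4mm
Hence, in the symmetric case the best constant equals $2/(p-1)$ for odd $p$, and
is asymptotic to $2/p$ for even $p$. In particular, (1.3) is then true for $p=3$
and false for $p \geq 4$.

The failure of (1.3) is caused by correlations between scores of different orders.
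Let us call $X$ {\it $p$-regular} if $I^{(k)}(X) < \infty$ for all $k \leq p$.
For such $X$, define
$$
J^{(p)}(X) = \min_{a_0,\dots,a_{p-1} \in \R}
\E\,\Big(\rho_p(X) - \sum_{k=0}^{p-1} a_k\, \rho_k(X)\Big)^2, \qquad
J^{(0)}(X) = 1.
$$
This is the ratio of two consecutive determinants of Bhattacharyya's information
matrices \cite{Bh} for the location family generated by $X$. One has
$J^{(1)} = I$ and $J^{(p)} \leq I^{(p)}$, with equality for normal laws. For this
functional the inequality of Lions and Toscani is correct.

\vskip4mm
{\bf Theorem 1.4.} {\sl If $X$ and $Y$ are independent and $p$-regular,
$p \geq 1$, then
$$
\frac{1}{J^{(p)}(X+Y)} \geq \sum_{k=0}^p \frac{1}{J^{(k)}(X)\, J^{(p-k)}(Y)},
$$
with equality when $X$ and $Y$ are normal.
}

\vskip4mm
In particular, (1.3) becomes true if $I^{(p)}$ is replaced with $J^{(p)}$ on the
left-hand side only. In the last section we extend (1.2) to any number of
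summands, which is enough to obtain the convergence of $I^{(p)}$ in the central
limit theorem. The paper is organized as follows.

\vskip2mm
1. Introduction.

2. Scores of sums.

3. The Gumbel distribution.

4. Convolution powers of the Gumbel distribution function.

5. Optimality of the three-term inequality.

6. Periodic perturbations of normal densities.

7. Correlation of the first two scores.

8. Symmetric components.

9. Orthogonalized scores.

10. Sums of many random variables.

\section{{\bf Scores of sums}}

\noindent
We use the following facts from \cite{B}.

\vskip2mm
(a) Always $I^{(p)}(X) > 0$. If $I^{(p)}(X)$ is finite, then $f',\dots,f^{(p)}$ are
integrable, and $f^{(p)} = 0$ a.e. on the set $\{f=0\}$ (Propositions 3.1 and 4.1,
Corollary 4.2).

(b) If $Z$ is independent of $X$, then $I^{(p)}(X+Z) \leq I^{(p)}(X)$, and
$I^{(p)}(X + \ep Z) \to I^{(p)}(X)$ as $\ep \to 0$ (Proposition 10.1 and
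Theorem 1.4).

(c) $I^{(p)}$ is lower semi-continuous with respect to the weak convergence
(Proposition 7.1).

\vskip2mm
By (a), $\E\,\rho_k(X) = \int f^{(k)} = 0$ for $1 \leq k \leq p$, if $X$ is
$p$-regular. By (b), sums of independent $p$-regular variables are $p$-regular.

Let $Z \sim N(0,1)$ be independent of $X$, and let $H_k$ denote the
Chebyshev-Hermite polynomials. The variable $X_\ep = X + \ep Z$ has a positive
$C^\infty$-smooth density, and
$$
\rho_k(X_\ep) = (-\ep)^{-k}\, \E\,\big(H_k(Z) \,|\, X_\ep\big).
$$
So all its scores have finite moments of all orders. By (b), it suffices to prove
inequalities such as (1.4) for summands of this form, which we call
{\it smoothed}. Adding independent centered normal variables to $X$ and $Y$
preserves the symmetry of $X$, of $Y$, and of $X+Y$.

The next identity underlies the proofs in \cite{Bl}, \cite{L-T} and \cite{B}.

\vskip4mm
{\bf Lemma 2.1.} {\sl Let $X_1,\dots,X_n$ be independent and $p$-regular, with
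sum $S$. If $k_i \geq 0$ are integers with $k = k_1 + \dots + k_n \leq p$, and
$\E\,u(S)^2 < \infty$, then
$$
\E\,u(S)\, \rho_{k_1}(X_1) \cdots \rho_{k_n}(X_n) = \E\,u(S)\,\rho_k(S).
$$
}

{\bf Proof.} Let $f_i$ and $h$ be the densities of $X_i$ and $S$. The left
expectation exists by Cauchy's inequality. By (a) and Fubini's theorem, it is
the integral of $u$ against $f_1^{(k_1)} * \dots * f_n^{(k_n)}$. This convolution
equals $h^{(k)}$ a.e., since both functions are integrable and have the same
Fourier transform.
\qed

\vskip4mm
For $p$-regular $X$ and $Y$ with sum $S$, introduce the ratios
$$
\tau_k = \frac{I^{(p)}(S)}{I^{(k)}(X)\, I^{(p-k)}(Y)} \quad (0 \leq k \leq p),
\qquad \kappa = 1 - \tau_0 - \tau_p.
$$
Then (1.4) reads
\begin{equation}
c\, \sum_{k=1}^{p-1} \tau_k \leq \kappa. \tag{2.1}
\end{equation}
In $L^2(\P)$, consider the unit vectors
$$
e = \frac{\rho_p(S)}{\sqrt{I^{(p)}(S)}}, \qquad
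e_k = \frac{\rho_k(X)\,\rho_{p-k}(Y)}{\sqrt{I^{(k)}(X)\, I^{(p-k)}(Y)}}.
$$
By Lemma 2.1 and independence,
\begin{equation}
\langle e,e_k \rangle = \sqrt{\tau_k}, \qquad
\langle e_k,e_l \rangle = r_{k,l}(X)\, r_{p-k,p-l}(Y), \tag{2.2}
\end{equation}
where
$$
r_{k,l}(X) = \frac{\E\,\rho_k(X) \rho_l(X)}{\sqrt{I^{(k)}(X)\, I^{(l)}(X)}}.
$$

\vskip2mm
{\bf Lemma 2.2.} {\sl For $1 \leq k,l \leq p-1$, we have $\tau_k \leq \kappa$ and
$\tau_k + \tau_l \leq (1 + |\langle e_k,e_l \rangle|)\,\kappa$.
}

\vskip4mm
{\bf Proof.} Scores of positive order have mean zero, so each of $e_0$ and $e_p$ is
orthogonal to all the other $e_j$. Hence the vector
$w = e - \sqrt{\tau_0}\, e_0 - \sqrt{\tau_p}\, e_p$ satisfies $\|w\|^2 = \kappa$
and $\langle w,e_k \rangle = \sqrt{\tau_k}$ for $1 \leq k \leq p-1$. The first
bound, which is (1.2), follows from Cauchy's inequality. The second one holds
because the Gram matrix of $e_k,e_l$ has norm $1 + |\langle e_k,e_l \rangle|$.
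\qed

\vskip4mm
In the examples we write $I^{(k)}(f) = \int (f^{(k)})^2/f$ for any positive smooth
function $f$. This expression is homogeneous of degree 1 in $f$. Hence, for
$1 \leq k \leq p-1$, the ratio
$$
\tau_k = \frac{I^{(p)}(h)}{I^{(k)}(f)\, I^{(p-k)}(g)}, \qquad h = f * g,
$$
may be computed without normalizing the densities $f$ and $g$. The numerator will
be estimated by Cauchy's inequality with a test function $u$:
\begin{equation}
I^{(p)}(h) \geq \frac{\big(\int u\, h^{(p)}\,dx\big)^2}{\int u^2\, h\,dx}.
\tag{2.3}
\end{equation}

\section{{\bf The Gumbel distribution}}

\noindent
The following example disproves (1.3) for $p=3$ by a direct computation.

\vskip4mm
{\bf Example 3.1.} Let $X$ and $Y$ have the density
$\gamma(x) = \exp(-x - e^{-x})$. The variable $\eta = e^{-X}$ is standard
exponential, and
$$
\rho_1(X) = \eta - 1, \quad \rho_2(X) = \eta^2 - 3\eta + 1, \quad
\rho_3(X) = \eta^3 - 6\eta^2 + 7\eta - 1.
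$$
Since $\E\,\eta^j = j!$, we get $I(X) = 1$, $I^{(2)}(X) = 5$ and
$I^{(3)}(X) = 73$. For $h = \gamma * \gamma$ and $j = 0,1,2,\dots$,
$$
\int e^{-jx}\, h(x)\,dx = (j!)^2, \qquad \int e^{-jx}\, h'''(x)\,dx = j^3\, (j!)^2.
$$
With $u(x) = e^{-2x} - 7e^{-x} + 3$, this gives
$$
\int u\,h'''\,dx = 32 - 7 = 25, \qquad
\int u^2 h\,dx = 576 - 504 + 220 - 42 + 9 = 259.
$$
Therefore, by (2.3),
$$
\frac{1}{I^{(3)}(X+Y)} \leq \frac{259}{625} < 0.42 < \frac{2}{73} + \frac{2}{5}
= \sum_{k=0}^3 \frac{1}{I^{(k)}(X)\, I^{(3-k)}(Y)}.
$$

\section{{\bf Convolution powers of the Gumbel distribution function}}

\noindent
By (2.2), $\tau_k = 1$ would mean that $\rho_k(X)\rho_{p-k}(Y)$ is a function of
$X+Y$. This suggests looking for functions with $f^{(k)}/f = e^{-x}$. We construct
such functions, which are not integrable, and then truncate them.

Let $F(x) = \exp(-e^{-x})$, so that $F' = e^{-x} F = \gamma$, and put
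$$
F_m = F * \dots * F \quad (m \geq 1 \ {\rm factors}).
$$
For every $s>0$, $e^{-sx} F(x)$ is a Schwartz function with integral $\Gamma(s)$.
Multiplication by $e^{-sx}$ commutes with convolution. Hence $F_m$ is well defined
and positive, $e^{-sx} F_m(x)$ is a Schwartz function, and
\begin{equation}
\int_{-\infty}^\infty e^{-sx} F_m(x)\,dx = \Gamma(s)^m, \quad s > 0. \tag{4.1}
\end{equation}
Differentiating each factor once, we obtain the key identity
\begin{equation}
F_m^{(m)}(x) = \gamma^{*m}(x) = e^{-x} F_m(x). \tag{4.2}
\end{equation}
Also, $F_m$ is log-concave, as a convolution of log-concave functions \cite{P}.

In this section, $c$ and $C$ denote positive constants which depend only on $m$,
on the order $j$ of the derivative, and on the function $\chi$ fixed below.

\vskip4mm
{\bf Lemma 4.1.} {\sl For every $j \geq 0$, the function $(F_m^{(j)})^2/F_m$ is
integrable on $(-\infty,1]$, and
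\begin{equation}
F_m(x) \geq c\,x^{m-1}, \qquad |F_m^{(j)}(x)| \leq C x^{m-1-j} \qquad (x \geq 1).
\tag{4.3}
\end{equation}
}

{\bf Proof.} We have $F^{(j)} = P_j(e^{-x})\, F$ with a polynomial $P_j$. So, for
$G = (F^{(j)})^2/F$, the integral $\int e^{-x} G(x)\,dx$ is finite. If $m \geq 2$,
Cauchy's inequality gives
$$
(F_m^{(j)})^2 = (F^{(j)} * F_{m-1})^2 \leq (G * F_{m-1})\, F_m.
$$
By (4.1), for all $m \geq 1$,
$$
\int_{-\infty}^\infty e^{-x}\, \frac{F_m^{(j)}(x)^2}{F_m(x)}\,dx \leq
\int_{-\infty}^\infty e^{-x}\, G(x)\,dx < \infty,
$$
which proves the first claim.

Let $\xi$ have the density $\gamma^{*m}$. Since $F = \gamma * 1_{(0,\infty)}$,
$$
F_m^{(j)}(x) = \frac{1}{(m-1-j)!}\ \E\,(x - \xi)^{m-1-j}\, 1_{\{\xi < x\}}, \quad
0 \leq j \leq m-1.
$$
All moments of $\xi$ are finite and $\P\{\xi < 0\} > 0$. This yields the lower
bound in (4.3), and the upper bound for $j \leq m-1$. For $j \geq m$,
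$F_m^{(j)}$ is a Schwartz function by (4.2), so it decays faster than any power.
\qed

\vskip4mm
Fix a $C^\infty$-smooth convex function $\psi$ with $\psi = 0$ on $(-\infty,1]$ and
$\psi' = 1$ on $[2,\infty)$. The function $\chi = e^{-\psi}$ takes values in
$(0,1]$, and all ratios $\chi^{(i)}/\chi$ are bounded. For $L \geq 1$, define
$$
F_{m,L}(x) = F_m(x)\, \chi(x/L).
$$
This function is positive, smooth, log-concave and integrable. Moreover,
$e^{-sx} F_{m,L}(x)$ is a Schwartz function for every $s>0$.

\vskip4mm
{\bf Lemma 4.2.} {\sl For all $L \geq 1$,
\begin{align}
I^{(m)}(F_{m,L}) & \leq 1 + C L^{-m}, \tag{4.4} \\
I^{(j)}(F_{m,L}) & \leq C \quad {\rm for} \ j \geq m, \tag{4.5} \\
I^{(j)}(F_{m,L}) & \leq C L^{m-1} \quad {\rm for} \ j \geq 1. \tag{4.6}
\end{align}
In addition,
\begin{equation}
\int e^{-x} F_{m,L}(x)\,dx \geq 1 - C e^{-L/2}, \qquad
\int e^{-2x} F_{m,L}(x)\,dx \leq 1. \tag{4.7}
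\end{equation}
}

{\bf Proof.} For $x \geq L$, the Leibniz formula and (4.3) give
$$
|F_{m,L}^{(j)}(x)| \leq C \sum_{i=0}^j x^{m-1-i}\, L^{-(j-i)}\, \chi(x/L) \leq
C L^{-j}\, x^{m-1}\, \chi(x/L).
$$
Using the lower bound in (4.3), we get
\begin{equation}
\int_L^\infty \frac{(F_{m,L}^{(j)})^2}{F_{m,L}}\,dx \leq
C L^{-2j} \int_L^\infty x^{m-1} \chi(x/L)\,dx \leq C L^{m-2j}. \tag{4.8}
\end{equation}
On $(-\infty,L]$ we have $F_{m,L} = F_m$. For $j=m$, the contribution of this
half-axis is at most $\int e^{-2x} F_m\,dx = \Gamma(2)^m = 1$, by (4.1)-(4.2).
This proves (4.4). For any $j$, by Lemma 4.1, the contribution is at most
$$
C + C \int_1^L x^{m-1-2j}\,dx.
$$
If $j \geq m$, the exponent is at most $-2$, and (4.5) follows. This also covers
(4.6) for $m=1$. If $m \geq 2$ and $j \geq 1$, the last integral does not exceed
$L^{m-1}$, and (4.6) follows.

Finally, (4.7) is a consequence of (4.1) and of the bound
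$$
\int_L^\infty e^{-x} F_m(x)\,dx \leq e^{-L/2}\, \Gamma(1/2)^m. \qed
$$

\section{{\bf Optimality of the three-term inequality}}

\noindent
The truncation makes both $1 - \tau_k$ and $\tau_l$ small. The point of
Lemma 4.2 is that the first quantity is of a smaller order.

\vskip4mm
{\bf Proof of Theorem 1.1.} We need an example with $\tau_k + \theta \tau_l > 1$.
Exchanging $X$ and $Y$ replaces $(k,l)$ with $(p-k,p-l)$, so we may assume that
$l > k$. Put $m = p-k$ and $M = L^m$, where $L$ is large. Let $X$ and $Y$ have
densities proportional to
$$
f = F_{k,M}, \qquad g = F_{m,L}.
$$
They are positive, smooth and log-concave, and have finite information of all
orders by (4.6). The constants below do not depend on $L$.

Let $h = f * g$. Since $e^{-x} h(x)$ is a Schwartz function, integration by parts
and (4.7) give
$$
\int e^{-x} h^{(p)}\,dx = \int e^{-x} h\,dx =
\int e^{-x} f\,dx \int e^{-x} g\,dx \geq 1 - C e^{-L/2}.
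$$
Also $\int e^{-2x} h\,dx \leq 1$. Thus, by (2.3) with $u(x) = e^{-x}$,
$$
I^{(p)}(h) \geq 1 - C e^{-L/2}.
$$
By (4.4), and since $M^{-k} \leq L^{-m}$, both $I^{(k)}(f)$ and $I^{(m)}(g)$ are at
most $1 + CL^{-m}$. Therefore
\begin{equation}
\tau_k \geq 1 - C L^{-m}. \tag{5.1}
\end{equation}
On the other hand, $I^{(l)}(f) \leq C$ by (4.5), because $l > k$. Also
$I^{(p-l)}(g) \leq C L^{m-1}$ by (4.6), because $p - l \geq 1$. Hence
$\tau_l \geq c\,L^{1-m}$, and
$$
\tau_k + \theta \tau_l \geq 1 + L^{-m}\,(c\,\theta L - C) > 1
$$
for all sufficiently large $L$.
\qed

\vskip4mm
{\bf Remark 5.1.} The derivation of (5.1) applies to all $p \geq 2$ and
$1 \leq k \leq p-1$. So the coefficient 1 of the mixed term in (1.2) cannot be
increased, even if the other two terms are dropped.

\vskip4mm
The same functions give the upper bound on $c_3$.

\vskip4mm
{\bf Proposition 5.2.} $c_3 < 4/5$.

\vskip4mm
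{\bf Proof.} Take $f = g = F_{1,L}$ and $h = f*g$, and let $L \to \infty$. By (4.8)
and the substitution $y = e^{-x}$,
$$
I(f) \to I(F) = 1, \qquad
I^{(2)}(f) \to I^{(2)}(F) = \int_0^\infty (y^2 - y)^2\, e^{-y}\,\frac{dy}{y} = 3.
$$
For $s>0$, we have $\int e^{-sx} h\,dx \to \Gamma(s)^2$ and
$\int e^{-sx} h'''\,dx \to s^3\, \Gamma(s)^2$. So (2.3) with
$u(x) = 4e^{-3x/2} - 3e^{-x}$ yields
$$
\liminf_{L \to \infty} I^{(3)}(h) \geq
\frac{(27\pi/8 - 3)^2}{73 - 27\pi/2} = 1.889\ldots > \frac{15}{8}.
$$
Hence $\liminf\, (\tau_1 + \tau_2) > \frac{2}{3} \cdot \frac{15}{8} = \frac{5}{4}$.
It remains to use (2.1) and $\kappa \leq 1$.
\qed

\section{{\bf Periodic perturbations of normal densities}}

\noindent
The upper bound $2/(p-1)$ comes from an example in which all mixed terms in (1.3)
have nearly the same size.

\vskip4mm
{\bf Proposition 6.1.} {\sl Given $p \geq 2$ and $\delta > 0$, there exist
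independent, identically distributed, symmetric, $p$-regular random variables
$X$ and $Y$ such that $\tau_k > \frac{1}{2} - \delta$ for all $k = 1,\dots,p-1$.
}

\vskip4mm
{\bf Proof.} Let $\varphi_\sigma$ be the density of $\sigma Z$, where
$Z \sim N(0,1)$. Fix $0 < \ep < 1$, and let $X$ and $Y$ have the density
$$
f(x) = \frac{\varphi_\sigma(x)\, q(x)}{1 + \ep e^{-\sigma^2/2}}, \qquad
q(x) = 1 + \ep \cos x.
$$
We let $\sigma \to \infty$. By the Leibniz formula and the bound
$q \geq 1 - \ep$,
$$
I^{(k)}(X) \leq \frac{1}{1-\ep}\ \E\,\Big(\sum_{j=0}^k \binom{k}{j}
(-\sigma)^{-j}\, H_j(Z)\, q^{(k-j)}(\sigma Z)\Big)^2 < \infty.
$$
The terms with $j \geq 1$ tend to zero in $L^2$, while
$\E\,q^{(k)}(\sigma Z)^2 \to \ep^2/2$ for $k \geq 1$. Hence
\begin{equation}
\limsup_{\sigma \to \infty}\, I^{(k)}(X) \leq \frac{\ep^2}{2(1-\ep)}, \quad
k \geq 1. \tag{6.1}
\end{equation}

The characteristic function of $X$ is
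$$
v(t) = \frac{e^{-\sigma^2 t^2/2} + \frac{\ep}{2}\, e^{-\sigma^2 (t-1)^2/2} +
\frac{\ep}{2}\, e^{-\sigma^2 (t+1)^2/2}}{1 + \ep e^{-\sigma^2/2}},
$$
so that $v(1) \to \ep/2$ and $v(2) \to 0$. For $h = f*f$ and
$u(x) = \cos(x + \pi p/2)$, we have
$$
\int u\,h^{(p)}\,dx = v(1)^2 \to \frac{\ep^2}{4}, \qquad
\int u^2 h\,dx = \frac{1 + (-1)^p\, v(2)^2}{2} \to \frac{1}{2}.
$$
By (2.3), $\liminf I^{(p)}(X+Y) \geq \ep^4/8$. Together with (6.1), this gives
$\liminf \tau_k \geq (1-\ep)^2/2$ for $1 \leq k \leq p-1$. It remains to choose
$\ep$ small and then $\sigma$ large.
\qed

\vskip4mm
In view of (2.1), we obtain:

\vskip4mm
{\bf Corollary 6.2.} {\sl If $(1.4)$ holds for all symmetric identically
distributed summands, then $c \leq 2/(p-1)$.
}

\vskip4mm
Unequal weights do not help. If the $k$-th mixed term in (1.4) is taken with
a coefficient $w_k \geq 0$, the same example forces
$w_1 + \dots + w_{p-1} \leq 2$.

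\section{{\bf Correlation of the first two scores}}

\noindent
For the lower bounds in Theorem 1.2, we show that $\rho_1$ and $\rho_2$ cannot be
too strongly correlated. The integration by parts below is close to the one used
in Section 11 of \cite{B}.

\vskip4mm
{\bf Lemma 7.1.} {\sl If $X$ is smoothed, then $|r_{1,2}(X)| \leq 3/5$.
}

\vskip4mm
{\bf Proof.} Write $\rho = f'/f$ and $\rho_2 = f''/f$, evaluated at $X$ under the
expectation sign. For $n = 1,2$,
$$
(\rho^{n+1} f)' = (n+1)\, \rho^n \rho_2\, f - n\, \rho^{n+2} f.
$$
Both $\rho^{n+1} f$ and its derivative are integrable, so the derivative has
integral zero. That is,
$$
\E\,\rho \rho_2 = \frac{1}{2}\, \E\,\rho^3, \qquad
\E\,\rho^2 \rho_2 = \frac{2}{3}\, \E\,\rho^4.
$$
For $\zeta = \rho_2 - \frac{4}{3}\,\rho^2$, these identities give
$$
\E\,\zeta^2 = \E\,\rho_2^2 - \frac{16}{9}\, \E\,\rho^4 +
\frac{16}{9}\, \E\,\rho^4 = I^{(2)}(X), \qquad
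\E\,\rho\,\zeta = -\frac{5}{3}\, \E\,\rho \rho_2.
$$
By Cauchy's inequality,
$\frac{5}{3}\, |\E\,\rho \rho_2| \leq \sqrt{I(X)\, I^{(2)}(X)}$.
\qed

\vskip4mm
{\bf Proof of Theorem 1.2.} The upper bounds are Corollary 6.2 and
Proposition 5.2. For the lower bounds, let $X$ and $Y$ be smoothed. By (2.2) and
Lemma 7.1, $|\langle e_1,e_2 \rangle| \leq 3/5$. Hence Lemma 2.2 gives
$$
\sum_{k=1}^{p-1} \tau_k \leq \frac{8}{5}\,\kappa + (p-3)\,\kappa =
\Big(p - \frac{7}{5}\Big)\,\kappa.
$$
If $p=3$, Lemma 7.1 applies to both factors in
$\langle e_1,e_2 \rangle = r_{1,2}(X)\, r_{2,1}(Y)$. In that case
$\tau_1 + \tau_2 \leq (1 + \frac{9}{25})\,\kappa = \frac{34}{25}\,\kappa$.
\qed

\section{{\bf Symmetric components}}

\noindent
If $X$ is symmetric about $a$, then $f^{(k)}(a+x)/f(a+x)$ has the same parity in
$x$ as the number $k$. So scores of consecutive orders are orthogonal. This allows
one to keep two mixed terms, in contrast with Theorem 1.1.

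\vskip4mm
{\bf Lemma 8.1.} {\sl Let $X$ and $Y$ be $p$-regular. If one of $X$, $Y$,
$S = X+Y$ is symmetric, then $\tau_k + \tau_{k+1} \leq \kappa$ for
$1 \leq k \leq p-2$.
}

\vskip4mm
{\bf Proof.} If $X$ or $Y$ is symmetric, then $\langle e_k,e_{k+1} \rangle = 0$
by (2.2), and Lemma 2.2 applies.

Let $S$ be symmetric. Choose $b \in \R$ so that $\rho_{k+1}(X) - b\rho_k(X)$ is
orthogonal to $\rho_k(X)$, and put
$$
T = \big(\rho_{k+1}(X) - b\rho_k(X)\big)\, \rho_{p-k-1}(Y).
$$
Both factors have mean zero, so $T$ is orthogonal to $e_0$ and $e_p$. It is
orthogonal to $e_k$ by the choice of $b$, and
$\|T\|^2 \leq I^{(k+1)}(X)\, I^{(p-k-1)}(Y)$. By Lemma 2.1 and the symmetry of $S$,
$$
\E\,\rho_p(S)\, T = I^{(p)}(S) - b\, \E\,\rho_p(S) \rho_{p-1}(S) = I^{(p)}(S).
$$
Thus $T \neq 0$ and $\langle e,T \rangle^2/\|T\|^2 \geq \tau_{k+1}$. Bessel's
inequality for $e$ and the orthonormal system $e_0$, $e_p$, $e_k$, $T/\|T\|$
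completes the proof.
\qed

\vskip4mm
{\bf Proof of Theorem 1.3.} We may assume that $X$ and $Y$ are smoothed. Split
$\{1,\dots,p-1\}$ into pairs of consecutive integers, with one singleton if $p$ is
even. There are $\lfloor p/2 \rfloor$ groups. By Lemmas 8.1 and 2.2, the sum of
$\tau_k$ over each group is at most $\kappa$. This gives (2.1) with
$c = 1/\lfloor p/2 \rfloor$. The second assertion is Corollary 6.2.
\qed

\section{{\bf Orthogonalized scores}}

\noindent
For a $p$-regular $X$ and $k \leq p$, let $\widetilde\rho_k(X)$ denote the
component of $\rho_k(X)$ orthogonal to $\rho_0(X),\dots,\rho_{k-1}(X)$. These
random variables are pairwise orthogonal, and
$J^{(k)}(X) = \E\,\widetilde\rho_k(X)^2$.

Note that $J^{(k)}(X) > 0$. Otherwise, by (a), we would have $Q(d/dx) f = 0$ a.e.
for some monic polynomial $Q$. Then $Q(-it)\,\E\,e^{itX} = 0$ for all real $t$,
which is impossible, since a characteristic function does not vanish near zero.

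\vskip4mm
{\bf Proof of Theorem 1.4.} Put $S = X+Y$, $R = \widetilde\rho_p(S)$ and
$J = J^{(p)}(S)$. Since $R$ is a square integrable function of $S$, Lemma 2.1 gives
$$
\E\,R\,\rho_i(X) \rho_j(Y) = \E\,R\,\rho_{i+j}(S) =
\begin{cases}
0, & i + j < p, \\
J, & i + j = p.
\end{cases}
$$
The random variable $T_k = \widetilde\rho_k(X)\, \widetilde\rho_{p-k}(Y)$ differs
from $\rho_k(X) \rho_{p-k}(Y)$ by a linear combination of products
$\rho_i(X) \rho_j(Y)$ with $i+j < p$. Hence $\E\,R\,T_k = J$ for $k = 0,\dots,p$.
The $T_k$ are pairwise orthogonal, and $\E\,T_k^2 = J^{(k)}(X)\, J^{(p-k)}(Y)$.
By Bessel's inequality,
$$
J = \E\,R^2 \geq \sum_{k=0}^p \frac{J^2}{J^{(k)}(X)\, J^{(p-k)}(Y)},
$$
which is the required bound.

For a normal law with variance $\sigma^2$, the scores are rescaled
Chebyshev-Hermite polynomials and are already orthogonal. So
$1/J^{(k)} = \sigma^{2k}/k!$, and the equality follows from the binomial formula.
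\qed

\section{{\bf Sums of many random variables}}

\noindent
The three terms in (1.2) correspond to products of scores which involve different
sets of summands. Such products are always orthogonal, as in the Hoeffding-type
decomposition used for the Fisher information in \cite{M-B}. This leads to the
following extension of (1.2).

\vskip4mm
{\bf Proposition 10.1.} {\sl Let $X_1,\dots,X_n$ be independent, with sum $S_n$.
Let $K$ be a family of vectors $(k_1,\dots,k_n)$ of non-negative integers with
sum $p$, whose supports $\{i: k_i > 0\}$ are pairwise distinct. Then
$$
\frac{1}{I^{(p)}(S_n)} \geq \sum_{(k_1,\dots,k_n) \in K}\ \prod_{i=1}^n
\frac{1}{I^{(k_i)}(X_i)}.
$$
In particular, for identically distributed summands and $n \geq p$,
\begin{equation}
I^{(p)}(S_n) \leq \binom{n}{p}^{-1} I(X_1)^p. \tag{10.1}
\end{equation}
}

{\bf Proof.} We may assume that all $X_i$ are smoothed. By Lemma 2.1, each product
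$\prod_i \rho_{k_i}(X_i)$ has inner product $I^{(p)}(S_n)$ with $\rho_p(S_n)$. Its
squared norm is $\prod_i I^{(k_i)}(X_i)$. Two products with different supports are
orthogonal, since their inner product contains a factor $\E\,\rho_j(X_i) = 0$ with
$j \geq 1$. It remains to apply Bessel's inequality. For (10.1), take all vectors
with entries 0 and 1.
\qed

\vskip4mm
For normal summands, the ratio of the two sides in (10.1) tends to 1 as
$n \to \infty$. Thus the limit theorem that one would derive from (1.3) remains
true.

\vskip4mm
{\bf Corollary 10.2.} {\sl Let $X_i$ be i.i.d. with mean zero and variance one, and
let $Z_n = S_n/\sqrt{n}$. If $I(Z_n)$ is finite for some $n$, then
$I^{(p)}(Z_n) \to p!$ as $n \to \infty$, for every $p \geq 1$.
}

\vskip4mm
{\bf Proof.} Under these assumptions $I(Z_m) \to 1$ as $m \to \infty$, by the
theorem of Johnson and Barron (\cite{J-B}, Theorem 1.6). Fix $m$ with
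$I(Z_m) < \infty$, and put $N = \lfloor n/m \rfloor$. Apply (b), and then (10.1) to
$N$ blocks of length $m$. For $N \geq p$, we get
$$
I^{(p)}(Z_n) = n^p\, I^{(p)}(S_n) \leq
\Big(\frac{n}{m}\Big)^p \binom{N}{p}^{-1} I(Z_m)^p.
$$
The right-hand side tends to $p!\, I(Z_m)^p$ as $n \to \infty$. Letting
$m \to \infty$ gives $\limsup I^{(p)}(Z_n) \leq p!$. The bound
$\liminf I^{(p)}(Z_n) \geq p!$ follows from (c) and the central limit theorem.
\qed

\begin{thebibliography}{M-B}

\bibitem[Bh]{Bh} A. Bhattacharyya. On some analogues of the amount of information
and their use in statistical estimation. Sankhy\=a 8 (1946), 1--14.

\bibitem[Bl]{Bl} N. M. Blachman. The convolution inequality for entropy powers.
IEEE Trans. Inform. Theory 11 (1965), 267--271.

\bibitem[B]{B} S. G. Bobkov. Fisher-type information involving higher order
derivatives. arXiv:2412.10200 (2024).

\bibitem[J-B]{J-B} O. Johnson and A. Barron. Fisher information inequalities and
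the central limit theorem. Probab. Theory Related Fields 129 (2004), 391--409.

\bibitem[L-T]{L-T} P.-L. Lions and G. Toscani. A strengthened central limit theorem
for smooth densities. J. Funct. Anal. 129 (1995), 148--167.

\bibitem[M-B]{M-B} M. Madiman and A. Barron. Generalized entropy power inequalities
and monotonicity properties of information. IEEE Trans. Inform. Theory 53 (2007),
2317--2329.

\bibitem[P]{P} A. Pr\'ekopa. On logarithmic concave measures and functions.
Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem[S]{S} A. J. Stam. Some inequalities satisfied by the quantities of
information of Fisher and Shannon. Information and Control 2 (1959), 101--112.

\end{thebibliography}

\end{document}
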